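\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rmax}{\R_{\max}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcM}{\mathcal{M}}

\title[Minimal external representations: a short proof]{A short proof of the essential uniqueness of minimal external representations of tropical polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

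\begin{abstract}
Allamigeon and Katz proved that a tropical polytope has an essentially unique non-redundant representation by tropical half-spaces whose apices lie in the polytope. We give a short, self-contained proof of their theorem. Given a finite representation, we attach to each exterior point the set of half-spaces which exclude it, and we consider the minimal sets so obtained. One tropical sum shows that the members of a minimal set have the same apex, and a second one shows that distinct minimal sets are disjoint. The theorem follows from these two facts. The method also gives a necessary and sufficient condition for a point to be the apex of a non-redundant half-space, which depends only on the type of the point.
\end{abstract}

\maketitle

\section{Introduction}

Tropical convexity is the geometry of the max-plus semiring $\Rmax=\R\cup\{-\infty\}$, in which the maximum serves as addition and the usual sum as multiplication. Fix $n\geq 2$, write $[n]:=\{1,\dots,n\}$, and let $\V$ be the set of vectors of $\Rmax^n$ with at least one finite entry. For $x,y\in\V$ and $\lambda\in\R$, we denote by $x\oplus y$ the entrywise maximum, or \emph{tropical sum}, of $x$ and $y$, and by $x+\lambda$ the vector with entries $x_i+\lambda$. Passing from $x$ to $x+\lambda$ is called \emph{scaling}.

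The \emph{real polyhedral cone} generated by $v^1,\dots,v^p\in\R^n$ is
\[
\CC:=\{(v^1+\lambda_1)\oplus\dots\oplus(v^p+\lambda_p)\mid \lambda_1,\dots,\lambda_p\in\R\}\;.
\]
It is stable under tropical sums and scaling, and it contains its generators. Taken modulo scaling, it is a \emph{tropical polytope} in the sense of~\cite{DS}. For instance, $(0,0,0)$ and $(0,2,2)$ generate the segment formed by the points $(0,t,t)$ with $0\leq t\leq 2$.

Given $a\in\R^n$ and a non-empty proper subset $I$ of $[n]$, the \emph{tropical half-space} with \emph{apex} $a$ and set of sectors $I$ is
\[
\HH(a,I):=\Bigl\{x\in\V\;\Big|\;\max_{i\in I}(x_i-a_i)\geq\max_{j\notin I}(x_j-a_j)\Bigr\}\;.
\]
The half-space determines $I$, and it determines $a$ up to scaling. Apices which differ by a scaling are regarded as equal. An \emph{external representation} of $\CC$ is a finite set of half-spaces with intersection $\CC$. It is \emph{non-redundant} if none of its proper subsets is an external representation.

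The existence of external representations rests on tropical separation theorems, such as those of Zimmermann~\cite{Zim} and of Cohen, Gaubert and Quadrat~\cite{CGQ}; see~\cite{GK} for the resulting Minkowski--Weyl theorem and its history. Uniqueness is more delicate than for ordinary polytopes. Joswig~\cite{Jos} studied the inclusion-minimal half-spaces containing $\CC$, and Gaubert and Katz~\cite{GK} found that there may be infinitely many. Allamigeon, Gaubert and Katz~\cite{AGK} showed that minimal defining systems of inequalities are not unique. Allamigeon and Katz then proved that the ambiguity can be described completely once the apices are required to lie in $\CC$.

\begin{theorem}[{\cite[Theorem~1]{AK13}}]\label{th:main}
Let $\CC$ be a real polyhedral cone. There are a finite set $\mcA$ of points of $\CC$ and, for every $a\in\mcA$, a non-empty collection $\mcC_a$ of pairwise disjoint non-empty sets of half-spaces with apex $a$, such that the following holds.

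The non-redundant external representations of $\CC$ whose apices all lie in $\CC$ are exactly the sets formed by choosing one half-space from each member of $\bigcup_{a\in\mcA}\mcC_a$.
\end{theorem}

In particular, all these representations have the same apices, with the same multiplicities. The elements of $\mcA$ are called the \emph{non-redundant apices}.

Our aim is to prove Theorem~\ref{th:main} directly from the definitions. The only earlier proof we know is the original one, in Sections~3 and~4 of~\cite{AK13}. It uses tangent cones to translate redundancy into reachability in directed hypergraphs, and derives a partial anti-exchange property from this translation. The set $\mcA$ is then obtained from a convex geometry on the boundary of $\CC$. The collections $\mcC_a$ come from strongly connected components of auxiliary digraphs, which must be shown not to depend on the representation used to build them.

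The proof below needs none of these constructions. Its starting point is the standard view of redundancy as a set covering problem, due to Boneh~\cite{Bon}, in which each point is replaced by the set of constraints it violates. The same device underlies the essential sets of implicates used in Boolean minimization~\cite{BCKK,CKS}. What we add is that, for tropical half-spaces with apices in $\CC$, each minimal violated set has a single apex (Lemma~\ref{lem:apex}), and distinct minimal violated sets are disjoint (Lemma~\ref{lem:disjoint}). The first lemma moves an exterior point along a tropical segment until it enters a half-space, an operation also used in the proof of~\cite[Theorem~43]{AK13}.

The plan is the following. Section~\ref{sec:prelim} fixes the notation and reproves the known fact that some external representation has its apices in $\CC$. Section~\ref{sec:blocks} contains the two lemmas, and Theorem~\ref{th:main} is deduced in Section~\ref{sec:main}. No outside result is used in this proof. Section~\ref{sec:types} is a complement: it describes $\mcA$ and the collections $\mcC_a$ explicitly in terms of the generators (Theorem~\ref{th:types}), and recovers the result of~\cite{AK13} that non-redundant apices are vertices of the cell decomposition of Develin and Sturmfels.

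\section{Preliminaries}\label{sec:prelim}

Throughout, $\CC$ is the real polyhedral cone generated by $v^1,\dots,v^p$. As in~\cite{AK13}, we write $\Sigma$ for the set of half-spaces which contain $\CC$ and have their apex in $\CC$. The symbol $\subset$ allows equality.

\subsection{Half-spaces and sets of maximizers}

For $a\in\R^n$ and $x\in\V$, let
\[
m_a(x):=\max_{i\in[n]}(x_i-a_i)\in\R\;,\qquad M_a(x):=\{i\in[n]\mid x_i-a_i=m_a(x)\}\;.
\]
The set $M_a(x)$ does not change when $a$ or $x$ is scaled, and
\begin{equation}\label{eq:member}
x\in\HH(a,I)\iff M_a(x)\cap I\neq\emptyset\;.
\end{equation}
Since $(x\oplus y)_i-a_i=\max(x_i-a_i,\,y_i-a_i)$, we have
\begin{equation}\label{eq:sum}
M_a(x\oplus y)=
\begin{cases}
M_a(x) & \text{if } m_a(x)>m_a(y)\;,\\
M_a(x)\cup M_a(y) & \text{if } m_a(x)=m_a(y)\;.
\end{cases}
\end{equation}
In particular, $M_a(x\oplus y)$ always contains $M_a(x)$ or $M_a(y)$, so half-spaces are stable under tropical sums. A half-space therefore contains $\CC$ as soon as it contains the generators.

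\subsection{Existence of a representation with apices in the cone}

The next statement is known: it follows from the tropical Minkowski--Weyl theorem and the saturation procedure of~\cite[Proposition~7]{AK13}. For completeness we give a direct proof, which combines the projection onto $\CC$ used in~\cite{CGQ,AK13} with a rounding step.

\begin{proposition}\label{prop:exists}
Some finite subset of $\Sigma$ is an external representation of $\CC$.
\end{proposition}

\begin{proof}
Let $D$ be the finite set consisting of $+\infty$ and of all the differences $v^r_i-v^r_k$, and let $x\in\V\setminus\CC$. There is an index $j$, with $x_j$ finite, such that none of the vectors $v^r+(x_j-v^r_j)$ is entrywise at most $x$. Otherwise $x$ would be a tropical sum of such vectors, one for each of its finite entries, and would lie in $\CC$. Scale $x$ and the generators so that their $j$th entries are $0$. Then the entries of the generators lie in $D$, and each generator exceeds $x$ in some entry.

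Let $u_i$ be the least element of $D$ strictly greater than $x_i$. For each $r$ there is an $i$ with $v^r_i\geq u_i$, so $\lambda_r:=\min_i(u_i-v^r_i)$ is real and $\lambda_r\leq0$. Define
\[
a:=\bigoplus_{r\in[p]}(v^r+\lambda_r)\in\CC\;,\qquad I:=\{i\in[n]\mid a_i=u_i\}\;.
\]
We have $v^r+\lambda_r\leq a\leq u$, with equality throughout at any index attaining the minimum $\lambda_r$. Such an index lies in $M_a(v^r)\cap I$. Moreover, $x_i-a_i<0$ for $i\in I$, whereas $x_j-a_j=-\max_r\lambda_r\geq0$. Hence $I$ is non-empty and proper, and $\HH(a,I)$ is a member of $\Sigma$ which excludes $x$. This half-space depends only on the pair $(j,u)\in[n]\times D^n$, so only finitely many half-spaces arise as $x$ varies.
\end{proof}

\section{A covering criterion for non-redundancy}\label{sec:blocks}

In this section, $\Gamma$ is any finite subset of $\Sigma$.

\begin{definition}
For $x\in\V$, let $\Gamma(x):=\{\HH\in\Gamma\mid x\notin\HH\}$. A \emph{block} of $\Gamma$ is a set which is minimal for inclusion among the non-empty sets of the form $\Gamma(x)$.
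\end{definition}

By finiteness, every non-empty set $\Gamma(x)$ contains a block. As the members of $\Gamma$ are stable under tropical sums and contain $\CC$, we have
\begin{equation}\label{eq:violated}
\Gamma(x\oplus y)\subset\Gamma(x)\cup\Gamma(y)\;,\qquad\text{and}\qquad \Gamma(x\oplus c)\subset\Gamma(x)\quad\text{for } c\in\CC\;.
\end{equation}

\begin{lemma}\label{lem:apex}
All the half-spaces in a block have the same apex.
\end{lemma}

\begin{proof}
Let $\HH(a,I)$ and $\HH(b,J)$ belong to a block $\Gamma(x)$. Scale $a$ and $b$ so that $m_a(x)=m_b(x)=0$, and suppose that $a\neq b$. Exchanging the two half-spaces if necessary, we may assume that $\delta:=\max_i(a_i-b_i)$ is positive. The vector $c:=a-\delta$ lies in $\CC$, and it satisfies $m_a(c)=-\delta<0$ and $m_b(c)=0$. By~\eqref{eq:sum},
\[
M_a(x\oplus c)=M_a(x)\qquad\text{and}\qquad M_b(x\oplus c)\supset M_b(c)\;.
\]
Thus, by~\eqref{eq:member}, $\HH(a,I)$ excludes $x\oplus c$ because it excludes $x$, while $\HH(b,J)$ contains $x\oplus c$ because it contains $c$. In view of~\eqref{eq:violated}, $\Gamma(x\oplus c)$ is a non-empty proper subset of $\Gamma(x)$. This contradicts minimality.
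\end{proof}

\begin{lemma}\label{lem:disjoint}
Distinct blocks are disjoint.
\end{lemma}

\begin{proof}
Suppose that two blocks $\Gamma(x)$ and $\Gamma(y)$ have a common member. By Lemma~\ref{lem:apex}, all their members have the same apex $a$. Scale $y$ so that $m_a(y)=m_a(x)$. By~\eqref{eq:violated}, the members of $\Gamma(x\oplus y)$ have apex $a$ as well. Since $M_a(x\oplus y)=M_a(x)\cup M_a(y)$, a half-space with apex $a$ excludes $x\oplus y$ exactly when it excludes both $x$ and $y$. Hence
\[
\Gamma(x\oplus y)=\Gamma(x)\cap\Gamma(y)\neq\emptyset\;,
\]
and minimality gives $\Gamma(x)=\Gamma(x\oplus y)=\Gamma(y)$.
\end{proof}

\begin{corollary}\label{cor:criterion}
Assume that $\Gamma$ is an external representation of $\CC$, and let $\Lambda\subset\Gamma$. Then:
\begin{enumerate}[label={\normalfont(\roman*)}]
\item\label{it:rep} $\Lambda$ is an external representation if, and only if, it meets every block of $\Gamma$;
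\item\label{it:min} $\Lambda$ is a non-redundant external representation if, and only if, it is formed by choosing one half-space from each block of $\Gamma$.
\end{enumerate}
\end{corollary}

\begin{proof}
The set $\Lambda$ is an external representation exactly when it meets $\Gamma(x)$ for every $x\notin\CC$. These are precisely the non-empty sets $\Gamma(x)$, and each of them contains a block. This gives~\ref{it:rep}. The minimal sets meeting each of several pairwise disjoint non-empty sets are those formed by one element from each. So~\ref{it:min} follows from~\ref{it:rep} and Lemma~\ref{lem:disjoint}.
\end{proof}

\section{Uniqueness of non-redundant external representations}\label{sec:main}

\subsection{Proof of Theorem~\ref{th:main}}

Fix an external representation $\Gamma_0\subset\Sigma$, as provided by Proposition~\ref{prop:exists}, and let
\[
\Delta:=\{\HH\in\Sigma\mid \HH\text{ has the same apex as some member of }\Gamma_0\}\;.
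\]
There are finitely many half-spaces with a given apex, so $\Delta$ is finite and is an external representation of $\CC$. By Lemma~\ref{lem:apex}, each block of $\Delta$ has a well-defined apex. Let $\mcA$ be the set of these apices, and let $\mcC_a$ be the collection of blocks of $\Delta$ with apex $a$. These blocks are pairwise disjoint by Lemma~\ref{lem:disjoint}.

By Corollary~\ref{cor:criterion}\,\ref{it:min}, it remains only to show that every non-redundant external representation $\Lambda\subset\Sigma$ is contained in $\Delta$. Apply the same corollary to $\Gamma:=\Lambda\cup\Gamma_0$. By~\ref{it:min}, any $\HH\in\Lambda$ belongs to a block of $\Gamma$. By~\ref{it:rep}, this block contains a member of $\Gamma_0$. That member has the same apex as $\HH$ by Lemma~\ref{lem:apex}, and so $\HH\in\Delta$. \qed

\subsection{Illustration and remarks}

\begin{example}
Consider the segment generated by $v^1=(0,0,0)$ and $v^2=(0,2,2)$. We can take
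\[
\Gamma_0=\{\HH(v^1,\{2\}),\ \HH(v^1,\{3\}),\ \HH(v^2,\{1\})\}\;.
\]
Then $\Delta$ consists of the half-spaces $\HH(v^1,I)$ with $I\neq\{1\}$ and $\HH(v^2,J)$ with $1\in J$. The point $x=(0,3,1)$ is excluded by $\HH(v^1,\{3\})$ and by $\HH(v^2,\{1,3\})$. The construction of Lemma~\ref{lem:apex} gives $a=(3,3,3)$, $b=(1,3,3)$ and $x\oplus c=(1,3,1)$, a point excluded by the first of these half-spaces but not by the second. The sets $\Delta(y)$ for $y=(0,-1,0)$, $(0,0,-1)$ and $(0,3,3)$ are the three singletons contained in $\Gamma_0$. Hence $\Gamma_0$ is the only non-redundant external representation with apices in the segment.
\end{example}

\begin{remark}
The property stated in Theorem~\ref{th:main} determines the members of $\bigcup_a\mcC_a$. Their union is the set of half-spaces occurring in some non-redundant representation, and two distinct such half-spaces lie in the same member exactly when they never occur together. Thus the blocks of $\Delta$ do not depend on $\Gamma_0$, and they are the sets which~\cite[Theorem~34]{AK13} describes by strongly connected components.
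\end{remark}

\begin{remark}
Lemma~\ref{lem:apex} contains the partial anti-exchange property~\cite[Theorem~21]{AK13}, which is the central step of the original proof. Let $\Gamma\subset\Sigma$ be finite and let $\HH,\HH'\in\Sigma$. Suppose that $\Gamma$ does not imply $\HH'$, but that each of $\HH,\HH'$ is implied by the other together with $\Gamma$. Then $\{\HH,\HH'\}$ is a block of $\Gamma\cup\{\HH,\HH'\}$, so $\HH$ and $\HH'$ have the same apex.
\end{remark}

\section{Non-redundant apices and types}\label{sec:types}

A necessary condition and a separate sufficient condition for a point to be a non-redundant apex are given in~\cite[Theorems~43 and~45]{AK13}. We now use blocks to obtain an exact condition, together with a description of $\mcC_a$ which refers to no external representation.

For $a\in\CC$, let $\mcM_a:=\{M_a(c)\mid c\in\CC\}$. By~\eqref{eq:sum}, this is the family of all unions of one or more of the sets $M_a(v^1),\dots,M_a(v^p)$. It contains $M_a(a)=[n]$. It is determined by the \emph{type} of $a$ in the sense of~\cite{DS}, which records the pairs $(i,r)$ such that $i\in M_a(v^r)$.

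\begin{definition}\label{def:admissible}
A non-empty set $X\subset[n]$ is \emph{admissible} at $a\in\CC$ if, for every $M\in\mcM_a$,
\begin{enumerate}[label={\normalfont(A\arabic*)}]
\item\label{A1} $M\not\subset X$;
\item\label{A2} $X\cup M\in\mcM_a$.
\end{enumerate}
In this case, we set $B(a,X):=\{\HH(a,I)\in\Sigma\mid I\cap X=\emptyset\}$.
\end{definition}

It suffices to check both conditions for the $p$ sets $M=M_a(v^r)$. By~\ref{A1} and~\eqref{eq:member}, the half-space $\HH(a,[n]\setminus X)$ belongs to $B(a,X)$. Consequently, if $X$ and $X'$ are admissible at $a$,
\begin{equation}\label{eq:reverse}
B(a,X')\subset B(a,X)\iff X\subset X'\;.
\end{equation}

\begin{remark}
This notion comes from the theory of implicational bases. The complements of the members of $\mcM_a\cup\{\emptyset\}$ form a closure system on $[n]$. The complements of the admissible sets are its properly quasi-closed sets with closure $[n]$. The minimal ones among them are the pseudo-closed sets of Guigues and Duquenne~\cite{GD} with that closure; see~\cite[Sections~3.1 and~3.2]{Wil}. We need no result from that theory.
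\end{remark}

\begin{theorem}\label{th:types}
A point $a\in\CC$ is a non-redundant apex if, and only if, some set is admissible at $a$. In that case, $\mcC_a$ consists of the sets $B(a,X)$, where $X$ ranges over the inclusion-maximal admissible sets at $a$.
\end{theorem}

\begin{proof}
Let $\Delta$ be as in the proof of Theorem~\ref{th:main}. We show that every block of $\Delta$ has the form $B(a,X)$, and that every set $B(a,X)$ contains a block. Since distinct blocks are incomparable, the blocks are then exactly the minimal sets of the form $B(a,X)$, and the theorem follows from~\eqref{eq:reverse}.

Let $\Delta(x)$ be a block with apex $a$, and let $X:=M_a(x)$. As $\Delta$ contains all the members of $\Sigma$ with apex $a$, the block consists of all the half-spaces $\HH(a,I)\in\Sigma$ with $I\cap X=\emptyset$. We check that $X$ is admissible. Take $c\in\CC$, scaled so that $m_a(c)=m_a(x)$. The set $M_a(c)$ meets $I$ for each member $\HH(a,I)$ of the block, which gives~\ref{A1}. The larger set $M_a(x\oplus c)=X\cup M_a(c)$ meets each such $I$ too, so $\Delta(x\oplus c)=\emptyset$ by~\eqref{eq:violated}. Hence $x\oplus c\in\CC$, which gives~\ref{A2}.

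Now let $X$ be admissible at some $a\in\CC$, and let $x$ be obtained from $a$ by adding $\epsilon>0$ to the entries indexed by $X$. Then $M_a(x)=X$, so $x\notin\CC$ by~\ref{A1}, and $\Delta(x)$ contains a block. The members of $\Delta(x)$ with apex $a$ lie in $B(a,X)$. As $\Delta$ is finite, it is therefore enough to show that any $\HH(b,J)\in\Delta$ with apex different from $a$ contains $x$ when $\epsilon$ is small.

Let $Y:=M_b(a)$. If $X\cap Y=\emptyset$, then $M_b(x)=M_b(a)$ for small $\epsilon$, and $\HH(b,J)$ contains $x$ because it contains $a$. Otherwise, use~\ref{A2} to choose $c\in\CC$ with $M_a(c)=X\cup M_a(b)$. The sets $Y$ and $M_a(b)$ are disjoint, since they index the largest and the smallest entries of the non-constant vector $a-b$. Thus, for both $y=x$ and $y=c$, we have $M_a(y)\cap Y=X\cap Y\neq\emptyset$. The two summands of $y-b=(y-a)+(a-b)$ are then simultaneously maximal exactly on $X\cap Y$, so that $M_b(x)=X\cap Y=M_b(c)$. Hence $\HH(b,J)$ contains $x$ because it contains $c$.
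\end{proof}

That each member of $\mcC_a$ is cut out by a condition of the form $I\subset R$ was shown in~\cite[Proposition~36]{AK13}. Theorem~\ref{th:types} identifies the sets $R=[n]\setminus X$ from the type of $a$.

The points of a given type form the relative interior of a cell of the decomposition of Develin and Sturmfels. Let $G_a$ be the graph on $[n]$ in which two nodes are adjacent when they lie in a common set $M_a(v^r)$. By~\cite[Proposition~17]{DS}, the dimension of the cell of $a$, modulo scaling, is the number of connected components of $G_a$ minus one. So $a$ is a vertex of the decomposition exactly when $G_a$ is connected.

\begin{corollary}[{\cite[Section~5]{AK13}}]
Every non-redundant apex is a vertex of the cell decomposition induced by $v^1,\dots,v^p$.
\end{corollary}

\begin{proof}
Let $X$ be admissible at $a$, and fix $j\in X$. Since $[n]\in\mcM_a$, any node $i$ lies in some $M_a(v^r)$. By~\ref{A2}, there is an $s$ such that $j\in M_a(v^s)\subset X\cup M_a(v^r)$. By~\ref{A1}, $M_a(v^s)$ meets $M_a(v^r)$. Hence $i$ is connected to $j$ in $G_a$.
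\end{proof}

\begin{example}
Consider the cyclic cone generated by $v^r=(0,r,2r,3r)$ for $r=1,\dots,4$.

At $a=(0,3,7,11)$, the sets $M_a(v^r)$ are $\{1\}$, $\{1\}$, $\{1,2\}$ and $\{2,3,4\}$. The only admissible set is $\{2\}$. So $a$ is a non-redundant apex, and $\mcC_a$ has a single member, formed by the half-spaces $\HH(a,I)$ with $I=\{1,3\}$, $\{1,4\}$ or $\{1,3,4\}$.

At $a=(0,2,5,8)$, the sets $M_a(v^r)$ are $\{1\}$, $\{1,2\}$, $\{2,3,4\}$ and $\{4\}$. Condition~\ref{A1} forces $X\subset\{2,3\}$. Condition~\ref{A2} then requires $X=\{2\}$ when $M=\{1\}$, and $X=\{2,3\}$ when $M=\{4\}$. So this vertex is not a non-redundant apex. Both conclusions agree with the hypergraph computations of~\cite[Example~37]{AK13}.
\end{example}

\begin{thebibliography}{B\v{C}KK10}

\bibitem[AGK11]{AGK}
X.~Allamigeon, S.~Gaubert, and R.~D. Katz.
\newblock Tropical polar cones, hypergraph transversals, and mean payoff games.
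\newblock {\em Linear Algebra Appl.}, 435(7):1549--1574, 2011. arXiv:1004.2778.

\bibitem[AK13]{AK13}
X.~Allamigeon and R.~D. Katz.
\newblock Minimal external representations of tropical polyhedra.
\newblock {\em J. Combin. Theory Ser. A}, 120(4):907--940, 2013. arXiv:1205.6314.

\bibitem[B\v{C}KK10]{BCKK}
E.~Boros, O.~\v{C}epek, A.~Kogan, and P.~Ku\v{c}era.
\newblock Exclusive and essential sets of implicates of Boolean functions.
\newblock {\em Discrete Appl. Math.}, 158(2):81--96, 2010.

\bibitem[Bon84]{Bon}
A.~Boneh.
\newblock Identification of redundancy by a set-covering equivalence.
\newblock In {\em Operational Research '84}, pages 407--422. North-Holland, 1984.

\bibitem[CGQ04]{CGQ}
G.~Cohen, S.~Gaubert, and J.-P. Quadrat.
\newblock Duality and separation theorems in idempotent semimodules.
\newblock {\em Linear Algebra Appl.}, 379:395--422, 2004.

\bibitem[\v{C}KS12]{CKS}
O.~\v{C}epek, P.~Ku\v{c}era, and P.~Savick\'y.
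\newblock Boolean functions with a simple certificate for CNF complexity.
\newblock {\em Discrete Appl. Math.}, 160(4--5):365--382, 2012.

\bibitem[DS04]{DS}
M.~Develin and B.~Sturmfels.
\newblock Tropical convexity.
\newblock {\em Doc. Math.}, 9:1--27, 2004.

\bibitem[GD86]{GD}
J.-L. Guigues and V.~Duquenne.
\newblock Familles minimales d'implications informatives r\'esultant d'un tableau de donn\'ees binaires.
\newblock {\em Math. Sci. Humaines}, 95:5--18, 1986.

\bibitem[GK11]{GK}
S.~Gaubert and R.~D. Katz.
\newblock Minimal half-spaces and external representation of tropical polyhedra.
\newblock {\em J. Algebraic Combin.}, 33(3):325--348, 2011. arXiv:0908.1586.

\bibitem[Jos05]{Jos}
M.~Joswig.
\newblock Tropical halfspaces.
\newblock In {\em Combinatorial and Computational Geometry}, volume~52 of {\em Math. Sci. Res. Inst. Publ.}, pages 409--431. Cambridge Univ. Press, 2005.

\bibitem[Wil17]{Wil}
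M.~Wild.
\newblock The joy of implications, aka pure Horn formulas: mainly a survey.
\newblock {\em Theoret. Comput. Sci.}, 658:264--292, 2017. arXiv:1411.6432.

\bibitem[Zim77]{Zim}
K.~Zimmermann.
\newblock A general separation theorem in extremal algebras.
\newblock {\em Ekonom.-Mat. Obzor}, 13(2):179--201, 1977.

\end{thebibliography}

\end{document}
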